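# On the Existence of Strategyproof Committee Rules That Represent Minorities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an approval-based committee election, $n$ voters each approve some of $m$ candidates, and a rule elects $k$ of them. Proportionality promises a seat to any party with $n/k$ voters. Peters proved that no strategyproof and weakly efficient rule keeps this promise when $k\ge3$ divides $n$, and asked whether the same holds for all large $n$. Behind this lies a broader question: how large must a party be before a strategyproof rule can promise it a seat? We show that about a third of the electorate is not enough, even when:

- there are only two parties, and the smaller one runs a single candidate;
- voters can manipulate only by withholding approvals;
- the number of seats is arbitrarily large.

The threshold is $\lfloor n/3\rfloor$ for anonymous rules and $n/3-O_k(1)$ for all rules. It is optimal for $m=k+1$, where we give a matching rule, and optimal within a factor $3/2$ for every $m$. The answer to Peters's question is therefore yes for $k\ge4$ and no for $k=3$.

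We also prove a bound of $\lfloor n/2^{\log^*(k+1)}\rfloor$ that needs neither anonymity nor a large electorate. Finally, under the usual cardinal notion of strategyproofness, dropping efficiency does not make a constant approximation of proportionality possible.

## 1. Introduction

Approval-based committee elections model the choice of a parliament, a board or a set of equal-cost public projects [13]. Two requirements are central. *Proportionality* asks that large groups of like-minded voters be represented. Its best-known form is justified representation [3], which protects groups of at least $n/k$ voters. *Strategyproofness* asks that no voter gain by misreporting her ballot.

The two requirements conflict, because a voter may hide her approval of a candidate who will win anyway and so appear underrepresented. Peters [15] turned this into a theorem with the help of a SAT solver. If $k\ge3$, $m\ge k+1$ and $k$ divides $n$, then no rule is proportional, strategyproof and weakly efficient. The last axiom only forbids electing a candidate whom nobody approves when there are enough approved ones.

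The divisibility condition makes the $k$ seats exactly sufficient for $k$ parties of size $n/k$. Peters removes it for large $n$ after strengthening proportionality to the Droop quota, and leaves the following open.

**Problem 1.** For fixed $k\ge3$, does the impossibility hold for all sufficiently large $n$?

The theorem also leaves room for approximation. With a hundred seats, it does not exclude a strategyproof rule that protects every party with two percent of the votes. On the positive side, Approval Voting, which elects the $k$ most approved candidates, is strategyproof but protects only majorities.

**Problem 2.** What is the smallest party size at which a strategyproof rule can guarantee a seat?

To our knowledge, the best bounds on this size were $n/k$ and $n/2$.

### 1.1 Our Results

We show that the right order is $n$, whatever the number of seats.

**Main Result.** *No anonymous, strategyproof and weakly efficient rule guarantees a seat to parties of size $\lfloor n/3\rfloor$. Without anonymity, the same holds for size $n/3-O_k(1)$.* (Theorem 3)

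The constant $1/3$ cannot be raised in general.

**Result 2.** *For $m=k+1$, there is an anonymous, strategyproof and weakly efficient rule that represents every group of more than $n/3$ voters with a common candidate.* (Theorem 7)

These two results settle Problem 1 (Corollary 10). They settle Problem 2 for weakly efficient rules up to a constant factor, and give the exact constant when $m=k+1$. For larger $m$, we do not determine where in $[1/3,1/2]$ the constant lies.

For rules that are not anonymous, the main result needs many voters. The next result does not.

**Result 3.** *No strategyproof and weakly efficient rule guarantees a seat to parties of size $\lfloor n/2^{\log^*(k+1)}\rfloor$.* (Theorem 11)

Last, we remove the efficiency axiom, at the price of a weaker bound and the stronger, cardinal notion of strategyproofness.

**Result 4.** *With sufficiently many candidates, no fully strategyproof rule guarantees a seat to parties of size $\lfloor n/(4k^{0.95})\rfloor$.* (Theorem 13)

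Our method comes from the proof by Bu, Song and Tao [8] that no cake cutting mechanism is truthful and proportional. They define new instances from the outputs of the mechanism itself. An agent is given a valuation concentrated on what she has just received, so that truthfulness pins down the next output, and a final instance admits no consistent output. We use the rule's outputs in the same way, twice. We first read a graph off the rule and form parties from a coloring of it. We then let every satisfied voter approve exactly the committee that the rule has elected.

### 1.2 Related Work

**Strategyproof committee rules.** The closest work is that of Peters [15]. We adopt his axioms and his use of weak efficiency to restrict attention to $k+1$ candidates. Lackner and Skowron [12] study strategic voting within the class of counting rules. Kluiving et al. [11] prove an impossibility for irresolute rules, and Delemazure et al. [9] prove one for anonymous rules in party-approval elections. These impossibilities concern exact proportionality.

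**Other models.** Related conflicts arise in budget division [7] and in the allocation of indivisible goods [2, 4]. Bei, Lu and Suksompong [6] obtain positive results for a divisible public resource when agents can be denied access to parts of it.

**Tools.** Moving preferences toward the current outcome is a classical step in social choice [14]. We also use the theorem of Alon, Frankl and Lovász [1], Ramsey's theorem [16], and Erdős's counting argument for two-coloring hypergraphs [10]. Our positive result applies the Borda count to cyclic rankings, whose good incentive properties were studied by Barbie, Puppe and Tasnádi [5].

### 1.3 Structure of This Paper

Sect. 2 gives the model and two lemmas. The main result is proved in Sect. 3, and Sect. 4 contains the matching rule and the answer to Problem 1. Sect. 5 treats small electorates, and Sect. 6 treats rules that need not be efficient. Open questions are collected in Sect. 7.

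## 2. Preliminaries

Let $N=\{1,\dots,n\}$ be the voters and $C$ a set of $m$ candidates, where $m\ge k+1$ and $k\ge2$. A *ballot* is a nonempty proper subset of $C$. A *profile* $P=(P_1,\dots,P_n)$ gives each voter a ballot. A *rule* $f$ deterministically maps each profile to a set of $k$ candidates. It is *anonymous* if permuting the voters never changes its output.

Let $P$ and $P'$ range over pairs of profiles that differ only in the ballot of one voter $i$.

- A rule is *strategyproof* if we never have both $P_i'\subset P_i$ and $f(P')\cap P_i\supsetneq f(P)\cap P_i$.
- A rule is *fully strategyproof* if we always have $|f(P')\cap P_i|\le|f(P)\cap P_i|$.

The first notion is the one in [15], and it is implied by the second.

A rule is *weakly efficient* if, whenever at least $k$ candidates are approved by someone, every winner is approved by someone.

A profile is *party-list* if any two ballots are equal or disjoint. A rule *meets quota $q$* if, on party-list profiles, it elects $c$ whenever at least $q$ voters cast the ballot $\{c\}$. It is *proportional* if it meets quota $n/k$.

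A rule satisfies *$q$-JR* if every set of at least $q$ voters who approve a common candidate contains a voter who approves a winner. This implies meeting quota $q$, so our impossibility results also apply to $q$-JR.

Approval Voting with a fixed tie-breaking order is anonymous, weakly efficient and fully strategyproof [13, 15]. It satisfies $q$-JR for $q>n/2$, since if some candidate has a majority then so does some winner, and two majorities intersect.

Fix a set $\Omega$ of $k+1$ candidates. An *$\Omega$-profile* is a profile whose ballots have union $\Omega$. On such a profile $P$, a weakly efficient rule elects all of $\Omega$ except for one candidate, which we denote by $e(P)$. In the next two lemmas, the rule is strategyproof and weakly efficient.

**Lemma 1 (dropping).** *Let $P$ be an $\Omega$-profile in which all voters of a set $S$ cast the same ballot $A$, and suppose $e(P)\in A$. Let $P'$ be an $\Omega$-profile obtained by replacing the ballots of $S$ with subsets of $A$, possibly different ones. Then $e(P')\in A$.*

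*Proof.* Change the ballots one at a time. Each intermediate profile is an $\Omega$-profile, because its ballots contain those of $P'$. Suppose that the excluded candidate leaves $A$ at some step. The voter who moves at that step had ballot $A$, and by reporting a subset she gets all of $A$ elected instead of all but one. This contradicts strategyproofness. ∎

**Lemma 2 (tailoring).** *Let $P$ be an $\Omega$-profile with $e(P)=y$. Let $A\subseteq\Omega\setminus\{y\}$ contain the ballots of all voters in a set $S$. If these voters all switch to $A$, then the new profile $P'$ satisfies $e(P')\notin A$.*

*Proof.* Otherwise Lemma 1, applied to the change from $P'$ back to $P$, gives $y\in A$. ∎

## 3. Impossibility Result for Parties with a Third of the Votes

**Theorem 3.** *Let $s\ge1$ be an integer. No strategyproof and weakly efficient rule meets quota $s$ if either of the following holds:*

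- *(a) the rule is anonymous and $n\ge3s$;*
- *(b) $n\ge3s+2k^{k+1}$.*

*Moreover, the quota is violated on a profile with only two distinct ballots.*

Suppose for contradiction that $f$ is such a rule and meets quota $s$ on all party-list profiles with two distinct ballots. The idea is as follows. When a small party defends a candidate $y$, the rule must exclude some other candidate in place of $y$. We form three parties so that no party contains both a candidate and its replacement. Whichever party loses a candidate can then push the loss onto another party.

Table 1 lists the instances. All of them are $\Omega$-profiles.

| Instance | Ballots | Excluded candidate |
|---|---|---|
| 1 | $S$ votes $\{y\}$, all others vote $\Omega\setminus\{y\}$ | $\varphi_S(y)\ne y$ |
| 2 | $S_i$ votes $A_i$ for $i=1,2,3$, and $R$ votes $\{w\}$ | some $y^*\in A_j$ |
| 3 | as in 2, but those not approving $y^*$ vote $\Omega\setminus\{y^*\}$ | $y^*$ |
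| 4 | as in 3, but $S_j$ votes $\{y^*\}$ | see Sect. 3.1 |

*Table 1. The instances in the proof of Theorem 3.*

**Instance 1.** For $y\in\Omega$ and $S\subset N$ with $s\le|S|<n$, let $F^{(1)}(S,y)$ be the profile in which $S$ votes $\{y\}$ and all other voters vote $\Omega\setminus\{y\}$.

Define $\varphi_S(y)=e(F^{(1)}(S,y))$. The quota forces $y$ to be elected, so $\varphi_S:\Omega\to\Omega$ has no fixed point.

**Proposition 4.** *There are pairwise disjoint sets $S_1,S_2,S_3$ of $s$ voters each with $\varphi_{S_1}=\varphi_{S_2}=\varphi_{S_3}$.*

*Proof.* In case (a), $\varphi_S$ depends only on $|S|$, so any three disjoint sets will do.

For case (b) we use the theorem of Alon, Frankl and Lovász [1]. It states that if the $s$-subsets of an $n$-set are colored with $t$ colors and $n\ge rs+(r-1)(t-1)$, then some $r$ pairwise disjoint $s$-subsets have the same color. Color $S$ by $\varphi_S$. There are $t=k^{k+1}$ maps on $\Omega$ without a fixed point, so the theorem applies with $r=3$. ∎

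Let $\varphi$ be the common map, and let $R=N\setminus(S_1\cup S_2\cup S_3)$, which may be empty. Fix any $w\in\Omega$ and define

$$
\psi(y)=\begin{cases}\varphi(y)& y\ne w,\\ \varphi_{S_1\cup R}(w)& y=w.\end{cases}
$$

The map $\psi$ has no fixed point either.

**Proposition 5.** *There is a partition of $\Omega$ into nonempty sets $A_1,A_2,A_3$ such that $w\in A_1$ and, for every $y$, the candidates $y$ and $\psi(y)$ lie in different parts.*

*Proof.* Consider the graph on $\Omega$ with edges $\{y,\psi(y)\}$. Each subgraph has at most as many edges as vertices, so it has a vertex of degree at most two. Removing such vertices one by one and coloring them in reverse order gives a proper 3-coloring.

Since $|\Omega|\ge3$, an unused color can be given to a vertex from a class of size at least two. We may therefore assume that all three colors occur. Number the classes so that $w\in A_1$. ∎

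**Instance 2.** In $F^{(2)}$, the voters of $S_i$ vote $A_i$ for $i=1,2,3$, and the voters of $R$ vote $\{w\}$.

Let $y^*=e(F^{(2)})$, and let $j$ be the index with $y^*\in A_j$. Let $L$ be the set of voters who approve $y^*$. If $y^*\ne w$, then $L=S_j$. If $y^*=w$, then $j=1$ and $L=S_1\cup R$. In both cases,

$$
\varphi_L(y^*)=\psi(y^*).\tag{1}
$$

**Instance 3.** The profile $F^{(3)}$ is obtained from $F^{(2)}$ by letting every voter outside $L$ vote for the elected committee $\Omega\setminus\{y^*\}$.

**Proposition 6.** *We have $e(F^{(3)})=y^*$.*

*Proof.* Apply Lemma 2 to the voters outside $L$, with $A=\Omega\setminus\{y^*\}$. ∎

**Instance 4.** The profile $F^{(4)}$ is obtained from $F^{(3)}$ by letting the voters of $S_j$ vote $\{y^*\}$.

### 3.1 Analysis of $f(F^{(4)})$

In $F^{(3)}$, the voters of $S_j$ share the ballot $A_j$, which contains the excluded candidate by Proposition 6. They reach $F^{(4)}$ by dropping approvals. Lemma 1 gives
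$$e(F^{(4)})\in A_j .$$

On the other hand, in $F^{(4)}$ all of $L$ votes $\{y^*\}$ and everybody else votes $\Omega\setminus\{y^*\}$. Thus $F^{(4)}=F^{(1)}(L,y^*)$. By (1) and Proposition 5,
$$e(F^{(4)})=\psi(y^*)\notin A_j .$$

This contradiction proves Theorem 3. ∎

When $m=k+1$, the proof does not use weak efficiency, since every rule then excludes exactly one candidate of $\Omega=C$.

## 4. A Rule with the Optimal Quota for $k+1$ Candidates

The proof above needs three parties because the graph of $\psi$ may contain an odd cycle. We now build a rule around such a cycle.

**Theorem 7.** *Let $m=k+1$. There is an anonymous, weakly efficient and fully strategyproof rule that satisfies $q$-JR for every $q>n/3$.*

Fix an order on $C$ and three candidates $c_0,c_1,c_2$, with indices taken modulo 3. A ballot has *type $j$* if its intersection with $\{c_0,c_1,c_2\}$ is $\{c_j\}$ or $\{c_j,c_{j+1}\}$. A ballot that contains all three or none of them is given type $0$.

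> **Rule 1.**
> 1. If some candidate is approved by nobody, exclude the first such candidate.
> 2. Otherwise, each ballot of type $j$ gives $2$, $1$ and $0$ points to $c_j$, $c_{j+1}$ and $c_{j+2}$, respectively. Exclude whichever of these three has the fewest points, taking the first one in case of a tie.
> 3. Elect the remaining $k$ candidates.

The rule is anonymous, and Step 1 makes it weakly efficient. For a single ballot, the point differences are as follows.

| | type $j$ | type $j+1$ | type $j+2$ |
|---|---|---|---|
| points of $c_j$ minus points of $c_{j+1}$ | $1$ | $-2$ | $1$ |
| points of $c_j$ minus points of $c_{j+2}$ | $2$ | $-1$ | $-1$ |

**Lemma 8.** *Rule 1 is fully strategyproof.*

*Proof.* A voter with ballot $A$ can gain only if some $x\in A$ is excluded when she is truthful and some $y\notin A$ is excluded when she lies.

Since $x$ is approved, the truthful outcome comes from Step 2, so every candidate is approved by someone. In particular, another voter approves $y$. Hence the outcome after the lie also comes from Step 2, and both $x$ and $y$ belong to $\{c_0,c_1,c_2\}$.

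We claim that the truthful ballot maximizes the points of $x$ minus the points of $y$. Write $x=c_j$.

- If $y=c_{j+1}$, then $A$ meets the triple in $\{c_j\}$ or $\{c_{j+2},c_j\}$. Its type is $j$ or $j+2$, and both give the maximum difference $1$.
- If $y=c_{j+2}$, then $A$ meets the triple in $\{c_j\}$ or $\{c_j,c_{j+1}\}$. Its type is $j$, which gives the maximum difference $2$.

Under the truthful ballot, $x$ has fewer points than $y$, or ties with $y$ and precedes it. By the claim, this remains true after any lie. So $y$ is not excluded. ∎

**Lemma 9.** *Rule 1 satisfies $q$-JR for every $q>n/3$.*

*Proof.* A voter who approves no winner has ballot $\{x\}$, where $x$ is the excluded candidate. Suppose that $s>n/3$ voters have this ballot. Then $x$ was excluded in Step 2, say $x=c_j$, and these ballots have type $j$. By the table, $c_j$ leads $c_{j+2}$ by at least $2s-(n-s)>0$ points. So $c_j$ does not have the fewest points, a contradiction. ∎

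Theorem 7 follows. For anonymous, strategyproof and weakly efficient rules with $m=k+1$ and $n\ge3$, the smallest attainable integer quota is thus exactly $\lfloor n/3\rfloor+1$.

### 4.1 The Answer to Problem 1

**Corollary 10.**

1. *Let $k\ge4$ and $m\ge k+1$. If $n\ge9k^{k+1}$, then no rule is proportional, strategyproof and weakly efficient. For anonymous rules, $n\ge6$ suffices.*
2. *Let $k=3$ and $m=4$. A rule with these three properties exists whenever $3$ does not divide $n$.*

*Proof.* A proportional rule with $k\ge4$ meets quota $s=\lceil n/4\rceil$. For $n\ge6$ we have $3s\le n$. For $n\ge9k^{k+1}$ we have $n-3s\ge n/4-3\ge2k^{k+1}$. Part 1 now follows from Theorem 3.

If $3$ does not divide $n$, then a party with at least $n/3$ voters has more than $n/3$ voters. Part 2 follows from Theorem 7. ∎

## 5. Small Electorates without Anonymity

When $n$ is small, we may not find three groups that the rule treats alike. We instead repeat the tailoring step many times and count.

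Let $\log^*z$ be the number of applications of $x\mapsto\lceil\log_2x\rceil$ needed to reduce $z$ to $1$.

**Theorem 11.** *Let $r=2^{\log^*(k+1)}$ and $n\ge r$. No strategyproof and weakly efficient rule meets quota $\lfloor n/r\rfloor$.*

Here $r\le16$ for $k<2^{16}$, and $r\le32$ for $k<2^{65536}$.

Fix a strategyproof and weakly efficient rule. For nonempty $S\subsetneq N$ and nonempty $Z\subsetneq\Omega$, consider the profile in which $S$ votes $Z$ and all other voters vote $\Omega\setminus Z$. We call $Z$ *losing for $S$* if the excluded candidate lies in $Z$. By convention, $\Omega$ is losing for $N$.

**Proposition 12.** *Let $Z$ be losing for $S$, with $z=|Z|\ge2$. Let $S$ be partitioned into nonempty sets $S_1$ and $S_2$. Then some nonempty $T\subsetneq Z$ with $|T|\le\lceil\log_2z\rceil$ is losing for $S_1$ or for $S_2$.*

*Proof.* Put $t=\lceil\log_2z\rceil$, so that $1\le t<z$. Suppose that no such $T$ exists.

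For proper subsets $A_1,A_2$ of $Z$ with union $Z$, write $[A_1,A_2]$ for the $\Omega$-profile in which $S_1$ votes $A_1$, $S_2$ votes $A_2$, and the voters outside $S$ vote $\Omega\setminus Z$. We have

$$
e[A_1,A_2]\in Z.\tag{2}
$$

This is trivial if $Z=\Omega$, and follows from Lemma 1 otherwise.

*Step 1: sets read off the rule.* Let $T\subset Z$ with $1\le|T|\le t$. Since $T$ is not losing for $S_2$, the excluded candidate lies in $\Omega\setminus T$ when $S_2$ votes $T$ and all others vote $\Omega\setminus T$. The other voters can reach $[Z\setminus T,T]$ by dropping approvals. By Lemma 1 and (2),
$$e[Z\setminus T,T]\in Z\setminus T .$$

For $y\in Z$, define $T_1=\{y\}$ and
$$T_{i+1}=T_i\cup\{e[Z\setminus T_i,T_i]\}\qquad(1\le i\le t).$$
Then $K_2(y)=T_{t+1}$ is a subset of $Z$ with $t+1$ elements. Define $K_1(y)$ in the same way, with the roles of $S_1$ and $S_2$ exchanged.

*Step 2: every partition contains one of these sets.* Let $(A_1,A_2)$ be a partition of $Z$ into nonempty parts, and let $y=e[A_1,A_2]$. Suppose $y\in A_2$. We show by induction that $T_i\subseteq A_2$ for all $i$. This is clear for $i=1$.

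Assume $T_i\subseteq A_2$ with $i\le t$. The set $Z\setminus T_i$ contains $A_1$ and does not contain $y$. By Lemma 2 and (2),
$$e[Z\setminus T_i,A_2]\in T_i\subseteq A_2 .$$
Now let $S_2$ drop from $A_2$ to $T_i$. Lemma 1 gives $e[Z\setminus T_i,T_i]\in A_2$, so $T_{i+1}\subseteq A_2$.

Thus $K_2(y)\subseteq A_2$. By symmetry, $K_1(y)\subseteq A_1$ if $y\in A_1$.

*Step 3: counting.* There are $2^z-2$ ordered partitions of $Z$ into two nonempty parts. Each of the $2z$ conditions $K_a(y)\subseteq A_a$, for $a\in\{1,2\}$ and $y\in Z$, holds for exactly $2^{z-t-1}-1$ of them. By Step 2 and $z\le2^t$,
$$2^z-2\le2z\left(2^{z-t-1}-1\right)\le2^z-2z .$$
This is impossible for $z\ge2$. ∎

*Proof of Theorem 11.* Start from $(S,Z)=(N,\Omega)$. While $|Z|\ge2$, split $S$ into two halves whose sizes differ by at most one. Replace $(S,Z)$ by the half and the losing set that Proposition 12 provides.

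There are at most $\log^*(k+1)$ steps, and after $i$ steps $|S|\ge\lfloor n/2^i\rfloor$. Since $n\ge r$, both halves are always nonempty. At the end, a single candidate is losing for a set of at least $\lfloor n/r\rfloor$ voters. This violates the quota. ∎

## 6. Rules without Efficiency

A rule that is not weakly efficient may fill seats with candidates whom nobody approves, so $e(P)$ is no longer defined. We show that this freedom does not yield a constant approximation of proportionality.

**Theorem 13.** *Let $h$ be the least integer with $(13/3)^h>k$, let $r=4^h$, and let $n\ge r$. If $m$ is sufficiently large in terms of $n$ and $k$, then no fully strategyproof rule meets quota $\lfloor n/r\rfloor$.*

Since $(13/3)^{h-1}\le k$ and $\log4/\log(13/3)<0.95$, we have $r\le4k^{0.95}$.

Suppose that $f$ is such a rule. Partition $N$ into $r$ *groups* of at least $\lfloor n/r\rfloor$ voters each. Define
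$$s_0=\ell_0=1,\qquad s_{i+1}=\lceil13s_i/3\rceil,\qquad \ell_{i+1}=\ell_i+5s_i,$$
and put $\ell=\ell_h$. Note that $s_i\le\ell_i$ and $s_h>k$.

We first make the rule depend only on the relative order of the candidates. Order $C$, and call the union of the ballots the *support* of a profile. Give each set $X$ of at most $\ell$ candidates a color. It records $f(P)\cap X$ for every profile $P$ with support $X$, where candidates are named by their ranks in $X$. The number of colors depends only on $n$ and $\ell$. We apply Ramsey's theorem [16] once for each size up to $\ell$. For large $m$, this gives a set $H$ of $\ell$ candidates in which subsets of equal size have equal colors.

Now let $P$ be a profile whose ballots are nonempty sets of rational numbers, with support of size at most $\ell$. Embed the support in $H$, preserving order, and let $g(P)$ be the part of the support that $f$ elects. The result does not depend on the embedding. The map $g$ respects order isomorphisms, meets the quota, and satisfies $|g(P)|\le k$. It also has the following property.

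$(*)$ *Suppose that the voters of $S$ share the ballot $A$ in $P$, that $P'$ differs from $P$ only on $S$, and that the two supports together have at most $\ell$ elements. Then $|g(P)\cap A|\ge|g(P')\cap A|$.*

To see this, embed both supports in $H$ at once and change the ballots one at a time. By full strategyproofness, the number of winners in $A$ never increases.

**Proposition 14.** *Let $0\le i\le h$, and let $S$ be a union of $4^i$ groups. Suppose that the other voters cast party-list ballots with support $\Sigma$, where $|\Sigma|+\ell_i\le\ell$. Let $T$ consist of $s_i$ rationals in an open interval disjoint from $\Sigma$. If all of $S$ votes $T$, then $g$ elects all of $T$.*

*Proof.* For $i=0$ this is the quota. Assume the statement for $i$, put $s=s_i$, and consider $S$, $\Sigma$ and $T$ for $i+1$.

Split $S$ into $S_1,\dots,S_4$, each a union of $4^i$ groups. Inside the interval that contains $T$, choose five disjoint open intervals and a block of $s$ rationals in each. Name the blocks $X_0,\dots,X_4$ in uniformly random order. With the ballots outside $S$ fixed, consider three profiles.

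| | $S_1$ | $S_2$ | $S_3$ | $S_4$ |
|---|---|---|---|---|
| $Q$ | $X_0\cup X_1\cup X_2$ | $X_0\cup X_1\cup X_2$ | $X_0\cup X_3\cup X_4$ | $X_0\cup X_3\cup X_4$ |
| $Q'$ | $X_1$ | $X_2$ | $X_0\cup X_3\cup X_4$ | $X_0\cup X_3\cup X_4$ |
| $Q''$ | $X_1$ | $X_2$ | $X_3$ | $X_4$ |

The profiles $Q'$ and $Q''$ are party-list, and $|\Sigma|+5s+\ell_i\le\ell$. By the induction hypothesis, $g(Q')$ contains $X_1\cup X_2$, and $g(Q'')$ contains $X_3\cup X_4$. By $(*)$, applied to $S_3\cup S_4$, the set $g(Q')$ contains at least $2s$ elements of $X_0\cup X_3\cup X_4$.

Given $X_1$ and $X_2$, the profile $Q'$ is fixed and $X_0$ is uniform among the other three blocks. Hence $\mathbb E|g(Q')\cap X_0|\ge2s/3$. By $(*)$, applied to $S_1\cup S_2$,
$$\mathbb E\,|g(Q)\cap(X_0\cup X_1\cup X_2)|\ge 8s/3 .$$
By symmetry, the same bound holds for $X_0\cup X_3\cup X_4$. These two sets share only $s$ elements. So for some naming of the blocks, $g(Q)$ contains at least $16s/3-s=13s/3$ elements of the five blocks.

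Let $T^*$ consist of $s_{i+1}$ of these winners, and let all of $S$ vote $T^*$. Since $S$ could switch to $Q$, property $(*)$ shows that all of $T^*$ is elected. This profile is order isomorphic to the one in which $S$ votes $T$, because $T$ and $T^*$ have the same size and lie in one interval disjoint from $\Sigma$. Hence all of $T$ is elected. ∎

Taking $i=h$ and $S=N$, we find that $g$ elects $s_h>k$ candidates. This proves Theorem 13. ∎

## 7. Conclusion and Future Work

Under Peters's axioms, the party size at which a seat can be guaranteed does not shrink as seats are added. For large electorates, the best approximation factor of justified representation therefore lies between about $k/3$ and about $k/2$, and Approval Voting is optimal up to a constant.

### 7.1 More Candidates

Rule 1 relies on there being a single excluded candidate. We do not know whether it has an analogue with more candidates. This also leaves open the case $k=3$, $m\ge5$ with $n$ not divisible by $3$.

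**Open Problem 1.** For $m\ge k+2$ and large $n$, can a strategyproof and weakly efficient rule meet quota $(1/2-\varepsilon)n$ for some fixed $\varepsilon>0$?

### 7.2 Few Voters

For rules that are not anonymous, we obtain a constant fraction only when $n$ is large in terms of $k$.

**Open Problem 2.** Can the factor $2^{\log^*(k+1)}$ in Theorem 11 be replaced by an absolute constant?

### 7.3 Relaxing Efficiency

Theorem 13 excludes constant and polylogarithmic approximation factors, but it is far from the bound of Theorem 3.

**Open Problem 3.** Can a fully strategyproof rule meet a quota that is a vanishing fraction of $n$ as $k$ grows, for arbitrarily large $n$ and $m$?
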